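\documentclass[12pt]{amsart}

\usepackage{amssymb, enumitem, mathtools}
\usepackage[breaklinks=true,colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newcommand\br{\mathbb{R}}
\newcommand\bc{\mathbb{C}}
\newcommand\cS{\mathcal{S}}
\newcommand\cF{\mathcal{F}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\ad{\operatorname{ad}}
\newcommand\ag{\mathfrak a}
\newcommand\bg{\mathfrak b}
\newcommand\cs{\mathfrak c}
\newcommand\dg{\mathfrak d}
\newcommand\eg{\mathfrak e}
\newcommand\fg{\mathfrak f}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\ig{\mathfrak i}
\newcommand\jg{\mathfrak j}
\newcommand\kg{\mathfrak k}
\newcommand\lf{\mathfrak l}
\newcommand\m{\mathfrak m}
\newcommand\n{\mathfrak n}
\newcommand\p{\mathfrak p}
\newcommand\q{\mathfrak q}
\newcommand\rg{\mathfrak r}
\newcommand\s{\mathfrak s}
\newcommand\tf{\mathfrak t}
\newcommand\ug{\mathfrak u}
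\newcommand\vg{\mathfrak v}
\newcommand\z{\mathfrak z}
\newcommand\<{\langle}
\renewcommand\>{\rangle}
\newcommand\ip{\<\cdot,\cdot\>}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[Geodesic Orbit Spaces of Arbitrary Signature]{The Structure of Geodesic Orbit Spaces of Arbitrary Signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Riemannian geodesic orbit space $G/H$ is reductive, and the nilradical of $G$ is at most $2$-step nilpotent. Neither statement survives for indefinite metrics, where the structure theory has concentrated on reductive nilmanifolds of index at most three. We prove a structure theorem for all pseudo-Riemannian geodesic orbit spaces, with no assumption on the signature, on the group, or on reductivity. Every such space reduces, along an invariant totally geodesic null foliation, to a geodesic orbit space that admits no further reduction. This \emph{core} is unique up to local isometry. It has completely reducible isotropy, and its nilradical is abelian or $2$-step nilpotent. Moreover the core is an analytic continuation of Riemannian spaces: its complexification is the value at $t=\sqrt{-1}$ of a polynomial family whose members are Riemannian geodesic orbit spaces for all real $t$. As applications we extend the Lorentz double extension theorem of Nikolayevsky and Wolf to nilmanifolds of any signature, bound the derived length of the nilradical in terms of the index, and show that the core of a weakly symmetric space is a continuation of weakly commutative Riemannian spaces.
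\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A homogeneous pseudo-Riemannian space $M=G/H$ is a \emph{geodesic orbit space}, or $GO$ space, when each of its geodesics is, up to parametrization, an orbit of a one-parameter subgroup of $G$. Symmetric, weakly symmetric and naturally reductive spaces are the standard examples. The Riemannian theory began with \cite{KV} and is presented in \cite{BN}. Much of it rests on two facts. The isotropy algebra $\h$ acts completely reducibly on $\g$, and the nilradical of $\g$ is abelian or $2$-step nilpotent (Gordon \cite{Gor}; see also \cite{Nik}).

Both facts fail in Lorentz signature. There are non-reductive $GO$ spaces in dimension $4$ \cite{CFZ}, and Nikolayevsky and Wolf \cite{NW} found Lorentz $GO$ nilmanifolds of arbitrarily high step. They also showed what remains true. For a Lorentz $GO$ nilmanifold $(N\rtimes H)/H$, the algebra $\n$ is at most $2$-step when $[\n,\n]$ is nondegenerate, and is a double extension of a Riemannian $GO$ nilmanifold otherwise. This sharpened \cite{CWZ} and was carried over to index $2$ in \cite{CNWZ}. For index $3$, Chen, Zhang and Zhu \cite{CZZ} recently proved a double extension theorem, and found that nondegeneracy of $[\n,\n]$ no longer forces $\n$ to be $2$-step. All of these papers treat reductive nilmanifolds, by arguments that depend on the index. A second line of work \cite{CW2,W2} produces indefinite examples as real forms of complexified Riemannian spaces.

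So there are two known ways to leave the Riemannian setting: one can add null directions, or one can pass through the complex domain. The purpose of this paper is to show that, suitably formulated, they account for all $GO$ spaces.

\smallskip
\emph{Every pseudo-Riemannian $GO$ space, of any signature and reductive or not, is a null extension of a uniquely determined core, and the core is an analytic continuation of Riemannian $GO$ spaces.}
\smallskip

In Section~\ref{s:prel} we fix the infinitesimal language used throughout, and record the Geodesic Lemma in a form that needs no reductive decomposition.

In Section~\ref{s:null} we introduce null reduction. A subalgebra $\p\subset\g$ with $\p^\perp\subset\p$ defines a totally geodesic foliation, and the quotient of a leaf by its null directions is a $GO$ space of signature $(p-r,q-r)$. Here $(p,q)$ is the signature of $M$ and $r=\dim\g/\p$. We call $M$ \emph{anisotropic} if the only such subalgebra is $\g$. Theorem~\ref{th:core} shows that all anisotropic reductions of $M$ are locally isometric. This space is the core of $M$.

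In Section~\ref{s:twostep} we prove Theorem~\ref{th:twostep}: both Riemannian facts above hold for anisotropic $GO$ spaces in every signature. Thus a failure of reductivity, or of Gordon's theorem, is always accompanied by an invariant null foliation.

In Section~\ref{s:cont} we prove the main result, Theorem~\ref{th:cont}. After an enlargement of the isotropy algebra, an anisotropic $GO$ space is a real form of the member at $t=\sqrt{-1}$ of a polynomial family of Riemannian $GO$ spaces.

In Section~\ref{s:appl} we apply these results. Theorem~\ref{th:nil} describes $GO$ nilmanifolds of any signature and contains \cite[Theorem~3]{NW}. Corollary~\ref{c:length} bounds the derived length of the nilradical of any $GO$ space by $2\min(p,q)+2$. Theorem~\ref{th:ws} treats weakly symmetric spaces. The examples of Section~\ref{s:ex} show that the null part can involve an arbitrary Lie algebra, and that real forms of a single Riemannian space do not suffice for the core.

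Several ideas are borrowed. Reduction by isotropic ideals is the basic tool for bi-invariant metrics \cite{MR,KO}, and it was brought to $GO$ nilmanifolds in \cite{NW}. The uniqueness of the core is modeled on the anisotropic kernel of a quadratic form and on the Zassenhaus lemma. The use of Poisson brackets follows \cite{Vin,Jov}. For Riemannian $GO$ spaces, invariant Levi factors, the normalizer of $\h$, and principal isotropy groups are used in \cite{Nik}.

\section{Preliminaries}\label{s:prel}

A \emph{metric pair} $(\g,\h)$ consists of a finite dimensional real Lie algebra $\g$, a subalgebra $\h$, and a symmetric bilinear form $\ip$ on $\g$ whose kernel is $\h$ and for which $\ad\h$ is skew-symmetric. Its signature is that of the induced form on $\g/\h$. A \emph{submodule} is an $\ad\h$-invariant subspace. Orthogonal spaces are taken in $\g$, so
\[
\h\subset W^\perp,\qquad W^{\perp\perp}=W+\h,
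\]
and $(W_1\cap W_2)^\perp=W_1^\perp+W_2^\perp$ if both $W_j$ contain $\h$. The pair is \emph{effective} if $\h$ contains no nonzero ideal of $\g$.

A homogeneous pseudo-Riemannian space $G/H$ gives a metric pair. Conversely, a metric pair determines a germ $(M,o)$ of pseudo-Riemannian manifold on which $\g$ acts transitively by Killing fields, with isotropy algebra $\h$ at $o$. The germ does not change if we divide by an ideal of $\g$ contained in $\h$. Nor does it change if we replace $\g$ by a subalgebra $\g_1$ with $\g_1+\h=\g$; we then call $(\g,\h)$ an \emph{enlargement} of $(\g_1,\g_1\cap\h)$.

The Geodesic Lemma of \cite{KV,DK} takes the following form.

\begin{proposition}\label{p:geod}
The space of a metric pair $(\g,\h)$ is $GO$ if and only if for every $X\in\g$ there are $A\in\h$ and $k\in\br$ such that
\begin{equation}\label{eq:go}
\<[X+A,Y],X\>=k\<X,Y\>\quad\text{for all }Y\in\g .
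\end{equation}
If $\<X,X\>\ne0$ then $k=0$.
\end{proposition}

\begin{proof}
Killing fields $Z,Y$ satisfy $\<\nabla_ZZ,Y\>=-\<\nabla_YZ,Z\>=\<[Z,Y],Z\>$. So \eqref{eq:go} says that $\nabla_ZZ$ is a multiple of $Z=X+A$ at $o$, and then along the whole orbit of $Z$ through $o$. For the last assertion take $Y=X+A$.
\end{proof}

We call such a pair a \emph{$GO$ pair}. Enlargements of $GO$ pairs are $GO$.

An effective pair is \emph{saturated} if every skew-symmetric derivation of $\g$ has the form $\ad A$ with $A\in\h$. In that case $\h\cong\ad\h$ is the Lie algebra of a real algebraic group, the group of isometric automorphisms of $\g$. The \emph{Killing pair} of a germ is formed by the algebra of all germs of Killing fields at $o$ and its isotropy subalgebra.

\begin{lemma}\label{l:sat}
The Killing pair is saturated. Every effective pair $(\g,\h)$ has a chain of effective enlargements $\g=\g_0\subset\dots\subset\g_m$, each an ideal in the next, of which the last is saturated.
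\end{lemma}

\begin{proof}
A skew-symmetric derivation of $\g$ preserves $\h$, so it generates local isometries fixing $o$. It is therefore induced by a Killing field that vanishes at $o$ and normalizes $\g$. Hence $\g$ is saturated if it is its own normalizer in the Killing algebra. That algebra has finite dimension, so the chain is obtained by taking successive normalizers.
\end{proof}

We regard the symmetric algebra $\cS(\g/\h)$ as the algebra of polynomials on the annihilator $\h^0\subset\g^*$. The invariants $\cS(\g/\h)^\h$ carry the Poisson bracket
\[
\{f_1,f_2\}(\xi)=\xi([d_\xi f_1,d_\xi f_2]),
\]
where the differentials are lifted to $\g$ in any way. The \emph{Hamiltonian} of the pair is the quadratic form $Q\in\cS^2(\g/\h)^\h$ given by $Q(\xi)=\frac12\<X,X\>$ for $\xi=\<X,\cdot\>$. Thus $d_\xi Q=X$ modulo $\h$.

The invariant polynomials of a real representation of a compact group separate the orbits. Considering flows, we see that in such a representation
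\begin{equation}\label{eq:tangent}
\text{a vector field that kills all invariant polynomials is tangent to every orbit.}
\end{equation}

\begin{lemma}\label{l:poisson}
In a $GO$ pair, $\{Q,f\}=0$ for all $f\in\cS(\g/\h)^\h$. The converse holds if $\h$ acts on $\g/\h$ as the Lie algebra of a compact connected group.
\end{lemma}

\begin{proof}
The function $\{Q,f\}$ is the derivative of $f$ along the vector field $\xi\mapsto\xi\circ\ad(d_\xi Q)$ on $\h^0$; here we lift $d_\xi Q$ to a fixed linear complement of $\h$. Equation \eqref{eq:go} with $k=0$ says that this field is tangent at $\xi$ to the orbit of $\h$. In a $GO$ pair that holds on the dense set $Q\neq0$. The converse is \eqref{eq:tangent}.
\end{proof}

\section{The Null Reduction Theorem}\label{s:null}

A subalgebra $\p\subset\g$ is \emph{coisotropic} if $\p^\perp\subset\p$; it then contains $\h$. A metric pair is \emph{anisotropic} if $\g$ is its only coisotropic subalgebra. This holds, for example, if the metric is definite or if $\g/\h$ is irreducible. An enlargement of an anisotropic pair is anisotropic, as one sees by intersecting a coisotropic subalgebra with the smaller algebra.

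The next lemma is a general form of the identity $[A+Y,X]=0$ in the proof of \cite[Theorem~1]{NW}.

\begin{lemma}\label{l:key}
Let $(\g,\h)$ be a $GO$ pair and $W\subset\g$ a submodule.
\begin{enumerate}[label=\emph{(\alph*)},ref=\alph*]
\item\label{it:point} If $X\in\g$ and $Y\in W^\perp$ both normalize $W$, there are $A\in\h$ and $k\in\br$ with
\[
\<[Y+A,w],X\>=k\<w,X\>\quad\text{for all }w\in W.
\]
If neither $X$ nor $X+Y$ is null, one can take $k=0$.
\item\label{it:sub} Let $W_0$ be a submodule with $W\cap\h\subset W_0\subset W$. If $W_0^\perp$ normalizes $W$, then $[W^\perp,W_0]\subset W_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write \eqref{eq:go} for $X$ and for $X+Y$, and test both equations on $w\in W$. Since $Y\perp W$, they read
\[
\<[X+A_1,w],X\>=k_1\<X,w\>,\qquad \<[X+Y+A_2,w],X\>=k_2\<X,w\>.
\]
Their difference gives \eqref{it:point}. Now let $Y\in W^\perp\subset W_0^\perp$ and $w\in W_0$. Applying \eqref{it:point} to any $X\in W_0^\perp$ gives $\<[Y,w],X\>=0$. Hence $[Y,w]\in(W_0+\h)\cap W=W_0$.
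\end{proof}

\begin{theorem}\label{th:core}
Let $(\g,\h)$ be a $GO$ pair of signature $(p,q)$.
\begin{enumerate}[label=\emph{(\alph*)},ref=\alph*]
\item\label{it:red} If $\p$ is a coisotropic subalgebra of codimension $r$, then $(\p,\p^\perp)$, with the restriction of $\ip$, is a $GO$ pair of signature $(p-r,q-r)$.
\item\label{it:min} The pair $(\p,\p^\perp)$ is anisotropic if and only if $\p$ is minimal among coisotropic subalgebras.
\item\label{it:uniq} If $\p_1$ and $\p_2$ are minimal, then $\p_j=(\p_1\cap\p_2)+\p_j^\perp$ for $j=1,2$. The germs determined by $(\p_1,\p_1^\perp)$ and $(\p_2,\p_2^\perp)$ are isometric.
\end{enumerate}
\end{theorem}

\begin{proof}
The submodule $\q=\p^\perp$ is the kernel of $\ip|_\p$. For $X\in\p$ and $Y\in\q$, equation \eqref{eq:go} reduces to $\<[X,Y],X\>=0$. So $\ad\q$ is skew-symmetric on $\p$. In particular it preserves the kernel $\q$, and $(\p,\q)$ is a metric pair. It satisfies \eqref{eq:go} because $\h\subset\q$. The space $\q/\h$ is totally isotropic of dimension $r$, which gives the signature. This proves \eqref{it:red}.

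If $\q\subset\p'\subset\p$ then $\p'^\perp\subset\p$, and if $\p'\subset\p$ is coisotropic in $\g$ then $\q\subset\p'^\perp\subset\p'$. So the coisotropic subalgebras of $(\p,\q)$ are those of $(\g,\h)$ that lie in $\p$. This proves \eqref{it:min}.

For \eqref{it:uniq} put $\q_j=\p_j^\perp$, $\dg=\p_1\cap\p_2$ and $W_0=\dg+\q_1$. Since $W_0^\perp\subset\p_1$, Lemma~\ref{l:key}\eqref{it:sub} applies with $W=\p_1$ and gives $[\q_1,W_0]\subset W_0$. So $W_0$ is a subalgebra. It is coisotropic, because
\[
W_0^\perp=(\q_1+\q_2)\cap\p_1=\q_1+(\q_2\cap\p_1)\subset W_0 .
\]
By minimality $\dg+\q_1=\p_1$, and likewise $\dg+\q_2=\p_2$. It follows that $\dg\cap\q_1$ and $\dg\cap\q_2$ both equal the kernel of $\ip|_\dg$. Thus $(\p_1,\q_1)$ and $(\p_2,\q_2)$ are enlargements of one and the same metric pair.
\end{proof}

We call $(\p,\p^\perp)$ a \emph{null reduction} of $(\g,\h)$, and $(\g,\h)$ a \emph{null extension} of $(\p,\p^\perp)$. The germ in \eqref{it:uniq} is the \emph{core}.

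The geometric meaning is as follows. Let $M=G/H$ with $H$ connected, which can be arranged by passing to a covering. The subalgebras $\p$ and $\p^\perp$ define $G$-invariant foliations $\cF\supset\cF^\perp$, and the leaves of $\cF^\perp$ are totally isotropic of dimension $r$. Both foliations are totally geodesic, since a subalgebra that contains $\h$ and $X$ also contains the vector $X+A$ of \eqref{eq:go}. The null reduction is the local space of leaves of $\cF^\perp$ inside a leaf of $\cF$. Moving one leaf of $\cF$ by an $r$-parameter family of elements of $G$, we obtain local coordinates $(u,x,v)$, with $u,v\in\br^r$, in which
\[
ds^2=ds_0^2(x)+\theta_1\,du^1+\dots+\theta_r\,du^r .
\]
Here $ds_0^2$ is the metric of the reduction and the $\theta_j$ are $1$-forms. In Lorentz signature with $r=1$ this is an invariant Kundt structure; compare \cite{Aad}.

\section{The Two-Step Theorem for Anisotropic Spaces}\label{s:twostep}

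\begin{theorem}\label{th:twostep}
Let $(\g,\h)$ be an effective anisotropic $GO$ pair of any signature, and let $\n$ be the nilradical of $\g$. Then $\h$ acts completely reducibly on $\g$, so the space is reductive. Further, $\n\cap\h=0$ and $\n$ is abelian or $2$-step nilpotent.
\end{theorem}

\begin{proof}
In the chain of Lemma~\ref{l:sat} the nilradical of each term lies in that of the next, and each isotropy algebra is an ideal in the next. An ideal of a completely reducible linear Lie algebra is completely reducible. So we may assume that $(\g,\h)$ is saturated.

For an ideal $W$ of $\g$, let $\g_W\supset\h$ be the subalgebra generated by $W^\perp$. The subalgebra $W+\g_W$ is coisotropic, since its orthogonal space lies in $W^\perp$. Therefore
\begin{equation}\label{eq:gen}
W+\g_W=\g .
\end{equation}
By Lemma~\ref{l:key}\eqref{it:sub},
\begin{equation}\label{eq:pres}
\g_W\text{ normalizes every submodule }W_0\text{ with }W\cap\h\subset W_0\subset W .
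\end{equation}

We first show that $\n\cap\h=0$. Put $\n'=[\n,\n]$ and $W=(\n\cap\h)+\n'$. This subspace is normalized by $\n$, and by $\g_\n$ in view of \eqref{eq:pres}. So it is an ideal, by \eqref{eq:gen}. Now \eqref{eq:gen} for $W$ reads $\n'+\g_W=\g$, whence $\n=\n'+(\n\cap\g_W)$. A subalgebra of $\n$ that maps onto $\n/\n'$ is all of $\n$. So $\n\subset\g_W$, and $\g_W=\g$. By \eqref{eq:pres}, $W\cap\h=\n\cap\h$ is an ideal of $\g$, and therefore it is zero. Using \eqref{eq:pres} once more, we see that
\begin{equation}\label{eq:ideals}
\text{every submodule of $\n'$ is an ideal of $\g$.}
\end{equation}

Let $\rg$ be the radical and $\pi:\g\to\g/\rg$ the projection. We claim that
\begin{equation}\label{eq:parab}
\pi(\h)\text{ lies in no proper parabolic subalgebra of }\g/\rg .
\end{equation}
Let $\p\supset\h$ be the inverse image of a parabolic subalgebra, and let $X\in\p^\perp$. The functional $\<X,\cdot\>$ vanishes on $\p$. Hence it equals $B(e,\pi(\cdot))$, where $B$ is the Killing form of $\g/\rg$ and $e$ lies in the $B$-orthogonal space of $\pi(\p)$; in particular $\ad e$ is nilpotent. Suppose that $\<X,X\>\ne0$. Then \eqref{eq:go} holds with $k=0$, and it says that $e$ commutes with $\pi(X+A)$. But then $\<X,X\>=B(e,\pi(X+A))=0$. So $\p^\perp$ is totally isotropic. This means that $\p$ is coisotropic, so $\p=\g$, proving \eqref{eq:parab}.

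By a theorem of Borel and Tits \cite[\S3]{BT}, an algebraic subalgebra of a real semisimple Lie algebra whose unipotent radical is nonzero lies in a proper parabolic subalgebra. As $\ad\h$ is algebraic, so is $\pi(\h)$, and its unipotent radical is zero by \eqref{eq:parab}. If $A\in\h$ and $\ad A$ lies in the unipotent radical of $\ad\h$, it follows that $A\in\rg$. An $\ad$-nilpotent element of $\rg$ belongs to $\n$, so $A\in\n\cap\h=0$. Thus $\ad\h$ is the Lie algebra of a reductive algebraic group, and it is completely reducible.

Finally, let $W_0\subset\n'$ be an irreducible submodule. By \eqref{eq:ideals} $\n$ acts on $W_0$. The vectors killed by $\n$ form a submodule, which is nonzero by Engel's Theorem. So $[\n,W_0]=0$. As $\n'$ is a sum of such submodules, $[\n,\n']=0$.
\end{proof}

\begin{corollary}\label{c:nonred}
Let $G/H$ be an effective $GO$ space with $H$ connected. If it is not reductive, or if the nilradical of $\g$ has step greater than $2$, then it carries a nonzero $G$-invariant totally geodesic null foliation whose orthogonal distribution is integrable.
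\end{corollary}

For the next section we need a finer description. We write $\z$ for the center of $\n$, and $\cs\subset\z$ for the center of $\g$.

\begin{proposition}\label{p:normal}
Let $(\g,\h)$ be a saturated anisotropic $GO$ pair. Then $\g=\lf\ltimes\n$, where $\lf=\s\oplus\tf$ with $\s$ semisimple, $\tf$ central in $\lf$, and $\ad\tf$ the Lie algebra of an algebraic torus. This decomposition can be chosen with the following properties.
\begin{enumerate}[label=\emph{(\alph*)},ref=\alph*]
\item\label{it:h} $\h=\{A+\kappa A\mid A\in\h_\s\oplus\tf\}$, where $\h_\s\subset\s$ is a reductive algebraic subalgebra and $\kappa:\h_\s\oplus\tf\to\cs$ is a homomorphism that vanishes on $\tf$. The elements of the center of $\h_\s$ have purely imaginary eigenvalues on $\g$.
\item\label{it:m} The complement $\m$ to $\h_\s$ in $\s$, orthogonal for the Killing form, contains no nonzero $\h$-fixed vector.
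\item\label{it:inv} $\lf$ normalizes every submodule of $\n$ and annihilates $\cS(\n)^\h$.
\item\label{it:v} $\n=\vg\oplus\z$, where $\vg$ is a nondegenerate submodule orthogonal to $\lf+\z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $Y\in\g$ commutes with $\h$. Then \eqref{eq:go} gives $\<[X,Y],X\>=0$ for non-null $X$, and so for all $X$. Thus $\ad Y$ is a skew-symmetric derivation, and saturation gives
\begin{equation}\label{eq:cent}
[\h,Y]=0\ \Longrightarrow\ Y\in\h+\cs .
\end{equation}

A completely reducible group of automorphisms of a Lie algebra preserves some Levi subalgebra \cite{Mos}. Choose an $\h$-invariant Levi subalgebra $\s$ of $\g_\n$. By \eqref{eq:gen} it is a Levi subalgebra of $\g$. Put $\tf=\h\cap\rg$ and $\lf=\s+\tf\subset\g_\n$. We have $[\tf,\s]\subset\s\cap\rg=0$ and $[\tf,\h]\subset\h\cap\n=0$. The algebra $\ad\tf$ is the kernel of the action of $\ad\h$ on $\g/\rg$, so it is algebraic. Being central in $\ad\h$, it is the Lie algebra of a torus. Since $[\h,\rg]\subset\n$, an invariant complement to $\n$ in $\rg$ commutes with $\h$, and by \eqref{eq:cent} it lies in $\tf+\cs$. Hence $\rg=\tf\oplus\n$ and $\g=\lf\ltimes\n$.

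Write $A=A_\s+A_\rg$ for $A\in\h$. Since $A$ normalizes $\s$, the component $A_\rg$ commutes with $\s$. So $A\mapsto A_\rg$ is an $\h$-equivariant homomorphism, and it kills the semisimple algebra $[\h,\h]$. Therefore $A_\rg$ commutes with $\h$, and $A_\rg\in\tf+\cs$. This gives the form of $\h$ in \eqref{it:h}, with $\h_\s\cong\pi(\h)$. The center of $\h_\s$ is the Lie algebra of a real algebraic torus. If it contained an element $Z\ne0$ with real eigenvalues, the nonnegative eigenspaces of $\ad Z$ in $\s$ would span a proper parabolic subalgebra containing $\h_\s$, contrary to \eqref{eq:parab}. So the torus is compact, which completes \eqref{it:h}. Assertion \eqref{it:m} follows from \eqref{eq:cent} by projecting to $\s$.

The first part of \eqref{it:inv} is \eqref{eq:pres}. For the second, let $Y\in\n^\perp$ and $f\in\cS(\n)^\h$. If $X$ and $X+Y$ are non-null, Lemma~\ref{l:key}\eqref{it:point} shows that some $Y+A$, with $A\in\h$, kills $\gamma=\<X,\cdot\>|_\n$. So $Y\cdot f$ vanishes at $\gamma$. These $\gamma$ are dense in $\n^*$, because $\n\cap\h=0$. Hence $\n^\perp$ annihilates $f$, and so does $\g_\n\supset\lf$.

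The $\h$-invariant subalgebra $\g_\n\cap\n$ normalizes each irreducible submodule of $\n$. By Engel's Theorem, as before, it kills each of them, so it lies in $\z$. Hence
\[
\n^\perp\subset\g_\n=\lf+(\g_\n\cap\n)\subset\bg,\quad\text{where }\bg=\lf+\z .
\]
It follows that $\bg^\perp\subset\n+\h$, so $\bg^\perp=\h\oplus\vg$ with $\vg=\bg^\perp\cap\n$. By \eqref{it:inv} $\lf$ normalizes $\vg$, and $[\n,\n]\subset\z$. Therefore $\bg+\bg^\perp=\bg+\vg$ is a subalgebra. It is coisotropic, so it equals $\g$. Then $\bg\cap\bg^\perp=\h$, and \eqref{it:v} follows.
\end{proof}

\section{The Continuation Theorem}\label{s:cont}

Let a compact connected group $K$ act linearly on a real vector space $V$. A \emph{Riemannian family} consists of Lie brackets $[\cdot,\cdot]_t$ on $\kg\oplus V$ and elements $Q_t\in\cS^2(V)^K$, both polynomial in $t$, with two properties. First, $\kg$ acts on $\kg\oplus V$ in the given way for all $t$. Second, for every real $t$ the form $Q_t$ is positive definite and is the Hamiltonian of a $GO$ pair $(\kg\oplus V,\kg)$ with bracket $[\cdot,\cdot]_t$.

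A complex value of $t$ gives a complex Lie algebra $(\kg\oplus V)_\bc$ with subalgebra $\kg_\bc$ and Hamiltonian $Q_t$. We call a metric pair an \emph{analytic continuation} of the family if its complexification is isomorphic to one of these. For a constant family this says that the pair belongs to the real form family of a Riemannian space, in the sense of \cite{W2}.

\begin{theorem}\label{th:cont}
Every saturated anisotropic $GO$ pair is an analytic continuation, to $t=\sqrt{-1}$, of a Riemannian family in which $[\cdot,\cdot]_t$ has degree at most $1$ and $Q_t$ has degree at most $2$ in $t$. In particular this holds for the Killing pair of the core of any $GO$ space.

Conversely, in any analytic continuation of a Riemannian family, the geodesics with initial vector in an open dense set are orbits of one-parameter groups.
\end{theorem}

We shall see that the $GO$ condition becomes a system of linear equations defined over a compact real form. The difficulty is to find a positive definite solution, and the following lemma provides one.

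Let $K\subset U$ be compact connected groups. Fix an invariant inner product $(\cdot,\cdot)$ on $\ug$, with orthogonal decomposition $\ug=\kg\oplus\m_u$, and let $E$ be a real $U$-module. Call a symmetric $K$-equivariant operator $S$ on $\m_u$ \emph{admissible} if for all $\beta\in\m_u$ and $\gamma\in E$ there is $X\in S\beta+\kg$ with $[X,\beta]=0$ and $X\gamma=0$.

\begin{lemma}\label{l:positive}
Suppose that $K$ fixes no nonzero vector of $\m_u$, and that $\kg$ and the images of the admissible operators generate $\ug$. Then there is a positive definite symmetric $K$-equivariant operator $P$ on $\m_u$ with the following property. For all $\beta\in\m_u$, all $\gamma\in E$ and all $a$ in the center of $\kg$, there is $X\in P\beta+\kg$ with
\[
[X,\beta+a]=0\quad\text{and}\quad X\gamma=0 .
\]
\end{lemma}

\begin{proof}
Let $F$ be a principal isotropy group of $K$ on $\m_u$, let $\fg$ be its Lie algebra, and let $\Lambda$ be its normalizer in $K$. A superscript $F$ denotes fixed vectors. Every $K$-orbit in $\m_u$ meets $\m_u^F$. By the Luna--Richardson theorem (\cite{LR}; see also \cite{Sch}), restriction of polynomials is an isomorphism
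\begin{equation}\label{eq:LR}
\br[\m_u]^K\longrightarrow\br[\m_u^F]^\Lambda .
\end{equation}

The Lie algebra $\ug^F=\kg^F\oplus\m_u^F$ acts on $\br[E]^F$. Let $\ig$ be the kernel of this action. It is a $\Lambda$-invariant ideal of $\ug^F$, and by \eqref{eq:tangent}
\begin{equation}\label{eq:i}
\ig=\{X\in\ug^F\mid X\gamma\in\fg\gamma\text{ for all }\gamma\in E\}.
\end{equation}
Put $\eg=\ig+\kg^F$. This is a subalgebra of $\ug^F$; let $\eg'$ be its orthogonal complement in $\ug^F$.

We claim that $S\m_u^F\subset\eg$ for every admissible $S$. Let $\beta\in\m_u^F$ have isotropy group exactly $F$. The elements of $S\beta+\kg$ that commute with $\beta$ form an $F$-invariant coset of $\fg$. By averaging, this coset contains an element $X_0\in\ug^F$. For each $\gamma$ some element of $X_0+\fg$ kills $\gamma$, so $X_0\in\ig$. As $S\beta$ is $F$-fixed, $S\beta\in X_0+\kg^F\subset\eg$. Such $\beta$ form a nonempty open subset of $\m_u^F$, and the claim follows by linearity.

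Write $Y_\ig$ for the orthogonal projection of $Y\in\ug^F$ to $\ig$. By \eqref{eq:LR}, the quadratic form $(\beta_\ig,\beta_\ig)$ on $\m_u^F$ extends to a $K$-invariant quadratic form $(P\beta,\beta)$ on $\m_u$, with $P$ symmetric. The form is nonnegative, since every orbit meets $\m_u^F$. The operator $P$ preserves $\m_u^F$, and for $\beta\in\m_u^F$ the vector $P\beta$ is the $\m_u$-component of $\beta_\ig$. Consequently
\[
\Ker P\cap\m_u^F=\eg'\quad\text{and}\quad P\m_u\cap\m_u^F=\eg\cap\m_u .
\]

Let $x\in P\m_u$ and $y\in\Ker P$. We show that $[x,y]\in\Ker P$. After conjugation by $K$ we may assume that $x+y\in\m_u^F$. Then $x$ and $y$ are both $F$-fixed, so $[x,y]\in[\eg,\eg']\subset\eg'\subset\Ker P$. Thus $\kg+P\m_u$ normalizes its orthogonal complement $\Ker P$, and so it is a subalgebra. By the claim it contains $S\m_u=K\cdot S\m_u^F$ for every admissible $S$. Hence it is all of $\ug$, and $P$ is positive definite.

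To prove the last property we may again assume that $\beta\in\m_u^F$. The vector $a$ is fixed by $K$. So the linear function $(a_\ig,\cdot)$ on $\m_u^F$ is $\Lambda$-invariant. By \eqref{eq:LR} it extends to a $K$-invariant linear function on $\m_u$, which must be zero. Therefore $a_\ig\in\kg$, and $X_0=(\beta+a)_\ig$ lies in $P\beta+\kg$. Since $\ug^F$ is the direct sum of $\ig$ and its orthogonal ideal, $X_0$ commutes with $\beta+a$. By \eqref{eq:i} some $X\in X_0+\fg$ kills $\gamma$. As $\fg$ commutes with $\beta$ and with $a$, this $X$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cont}]
We use the notation of Proposition~\ref{p:normal}. The submodule $\m\oplus\vg\oplus\z$ is complementary to $\h$. By \eqref{it:v} of that proposition the Hamiltonian has the form
\[
Q=Q_\vg+R,\qquad Q_\vg\in\cS^2(\vg),\quad R\in\cS^2(\m\oplus\z),
\]
with both terms nondegenerate. By \eqref{it:inv}, $\vg$ and $Q_\vg$ are $\lf$-invariant. The bracket of $\n$ is an $\lf$-equivariant map $J:\bigwedge^2\vg\to\z$.

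\emph{A compact real form.} The algebras $(\h_\s\oplus\tf)_\bc\subset\lf_\bc$ act faithfully on $\g_\bc$, as the Lie algebras of connected reductive algebraic groups. Choose maximal compact subgroups $K\subset U$ of these groups. Choose an invariant inner product on $\ug$ that is minus the Killing form on $\ug\cap\s_\bc$. The orthogonal complement $\m_u$ to $\kg$ is then a real form of $\m_\bc$, and it has no nonzero $K$-fixed vector. By \eqref{it:h}, the center of $\kg$ is the sum of the center of $\h_\s$ and a real form of $\tf_\bc$. So the complex linear extension of $\kappa$ maps $\kg$ into the real space $\cs$.

A complex module of a compact group with a nondegenerate invariant quadratic form has an invariant real form on which that quadratic form is positive definite. So $\vg_\bc$ has a $U$-invariant real form $\vg_u$ for which $Q_\vg$ is real and positive definite.

Next write $\z_\bc=\cs_\bc\oplus\z'$ with $\z'=[\lf,\z]_\bc$. A complex $K$-module has an invariant real form exactly when dual irreducible modules occur in it equally often and quaternionic ones occur with even multiplicity. This holds for $(\m\oplus\z)_\bc$, for $\m_\bc$ and for $\cs_\bc$, and therefore it holds for $\z'$. Hence $\cS^2(\z')$ contains a nondegenerate $K$-invariant element. By \eqref{it:inv} that element is $U$-invariant. So $\z_\bc$ has a $U$-invariant real form $\z_u$ containing $\cs$.

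Put $\n_u=\vg_u\oplus\z_u$, $V=\m_u\oplus\n_u$ and $\h_u=\{A+\kappa A\mid A\in\kg\}\cong\kg$. The vector space $\ug\oplus\n_u=\h_u\oplus V$ is a real form of $\g_\bc$, and $\h_u$ is a real form of $\h_\bc$. Relative to these real forms write
\[
J=J_1+\sqrt{-1}\,J_2,\qquad R=R_1+\sqrt{-1}\,R_2 .
\]
Then $J_1,J_2$ are $U$-equivariant and $R_1,R_2$ are $K$-invariant.

\emph{The linear equations.} Any $U$-equivariant map $J':\bigwedge^2\vg_u\to\z_u$ makes $\n_u$ a nilpotent Lie algebra with $\z_u$ central, and so defines a Lie algebra $\ug\ltimes\n_u$. In it $\h_u$ is a subalgebra that acts on $V$ as $\kg$ does.

Write elements of $V^*=\h_u^0$ as $\xi=(\beta,\gamma)$ with $\beta\in\m_u\cong\m_u^*$ and $\gamma\in\n_u^*$. The restriction of $\xi$ to $\ug$ is the inner product with $\beta+a(\gamma)$, where $a(\gamma)\in\kg$ is defined by $(a(\gamma),A)=-\gamma(\kappa A)$ for $A\in\kg$. Since $\kappa$ kills $[\kg,\kg]$, the vector $a(\gamma)$ is central in $\kg$. Let $\partial_\m f$, $\partial_\n f$ and $\partial_\vg f$ be the components of $d_\xi f$ in $\m_u$, $\n_u$ and $\vg_u$. The Poisson bracket on $\cS(V)^K$ is
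\begin{equation}\label{eq:bracket}
\{f_1,f_2\}_{J'}=\{f_1,f_2\}_0+\gamma\big(J'(\partial_\vg f_1,\partial_\vg f_2)\big),
\end{equation}
where
\begin{equation}\label{eq:bracket0}
\{f_1,f_2\}_0=\big(\beta+a(\gamma),[\partial_\m f_1,\partial_\m f_2]\big)
+\gamma\big([\partial_\m f_1,\partial_\n f_2]-[\partial_\m f_2,\partial_\n f_1]\big).
\end{equation}
A $U$-invariant element of $\cS(\n_u)$, such as $Q_\vg$, is central for $\{\cdot,\cdot\}_0$. So for $R'\in\cS^2(\m_u\oplus\z_u)^K$ the condition $\{Q_\vg+R',f\}_{J'}=0$ reads
\begin{equation}\label{eq:linear}
\{R',f\}_0+\gamma\big(J'(\partial_\vg Q_\vg,\partial_\vg f)\big)=0\quad\text{for all }f\in\cS(V)^K .
\end{equation}
This is a homogeneous linear system for $(R',J')$ with real coefficients. By Lemma~\ref{l:poisson}, $(R,J)$ is a complex solution. Hence $(R_1,J_1)$ and $(R_2,J_2)$ are real solutions.

\emph{A positive solution.} Let $\frac12(S_j\beta,\beta)$ be the component of $R_j$ in $\cS^2(\m_u)$, with $S_j$ symmetric. Let $f$ be homogeneous of degree $d$ in $\beta$. The part of degree $d+1$ in $\beta$ of equation \eqref{eq:linear} for $(R_j,J_j)$ is
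\[
(\beta,[S_j\beta,\partial_\m f])+\gamma([S_j\beta,\partial_\n f])=0 .
\]
We have $[S_j\beta,\beta]\in\m_u$ because $(S_j\beta,\beta)$ is $K$-invariant. So the last equation says that the vector field $(\beta,\gamma)\mapsto([S_j\beta,\beta],(S_j\beta)\gamma)$ on $V^*$ kills $f$. Such $f$ span $\cS(V)^K$. By \eqref{eq:tangent}, $S_1$ and $S_2$ are admissible for $E=\n_u^*$.

The space $\n^\perp$ is spanned by $\h$ and the vectors $d_\xi Q$ with $\xi|_\n=0$. So the image of $(\n^\perp)_\bc$ in $(\g/\n)_\bc=\ug_\bc$ lies in the complexification of $\kg+S_1\m_u+S_2\m_u$. By \eqref{eq:gen} with $W=\n$, this last subspace generates $\ug$.

Thus Lemma~\ref{l:positive} applies. Take $P$ from it and put $P_\m(\xi)=\frac12(P\beta,\beta)$. The lemma, with $a=a(\gamma)$, gives for each $\xi$ an $A\in\kg$ such that $\xi([P\beta+A,\cdot\,])=0$. For invariant $f$ we have $\xi([A,d_\xi f])=0$, and so $\{P_\m,f\}_0=0$. Choose a positive definite $P_\z\in\cS^2(\z_u)^U$ and put $R_+=P_\m+P_\z$. Then $(R_+,0)$ solves \eqref{eq:linear}, and $R_+$ is positive definite on $(\m_u\oplus\z_u)^*$.

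\emph{The family.} For a constant $c>0$ define
\begin{equation}\label{eq:family}
J(t)=J_1+tJ_2,\qquad Q_t=Q_\vg+R_1+tR_2+c(1+t^2)R_+ ,
\end{equation}
and let $[\cdot,\cdot]_t$ be the bracket of $\ug\ltimes\n_u$ given by $J(t)$. If $c$ is large, $Q_t$ is positive definite for all real $t$. By linearity $(Q_t-Q_\vg,J(t))$ solves \eqref{eq:linear}. By Lemma~\ref{l:poisson} we have a Riemannian family. At $t=\sqrt{-1}$ we recover $J$ and $Q$, that is, the complexification of $(\g,\h)$.

The Killing pair of a core is an enlargement of an effective anisotropic $GO$ pair, and it is saturated by Lemma~\ref{l:sat}. So the first part of the theorem is proved.

\emph{The converse.} In any Riemannian family, the Poisson bracket of $Q_t$ with an invariant $f$ is polynomial in $t$ and vanishes for real $t$. So it vanishes for complex $t$. At a generic point $\xi\in V^*$, the common kernel of the differentials of the invariants is $\kg\xi$. This is a maximal rank condition, so it holds on a nonempty Zariski open subset of $V_\bc^*$. There $\xi\circ\ad(d_\xi Q_t)\in\kg_\bc\xi$. That subset meets every real form of $V_\bc^*$ in an open dense set. On this set the real linear equation \eqref{eq:go} for $A$, with $k=0$, has a complex solution, and hence a real one.
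\end{proof}

\section{Nilmanifolds and Weakly Symmetric Spaces}\label{s:appl}

For nilmanifolds the core is again a nilmanifold, and only its bracket has to be continued.

\begin{theorem}\label{th:nil}
Let $(N\rtimes H)/H$ be a $GO$ space of any signature, with $N$ nilpotent. There are $\h$-invariant subalgebras $\n_0\subset\n_1\subset\n$ with the following properties.
\begin{enumerate}[label=\emph{(\alph*)},ref=\alph*]
\item $\n_0$ is totally isotropic, it is the orthogonal space of $\n_1$ in $\n$, and it is an ideal of $\n_1$.
\item The core is the $GO$ nilmanifold of the metric Lie algebra $\bar\n=\n_1/\n_0$. This algebra is abelian or $2$-step nilpotent, and $[\bar\n,\bar\n]$ is nondegenerate.
\item\label{it:pencil} There are Euclidean spaces $\vg_u,\z_u$ and linear maps $J_1,J_2:\bigwedge^2\vg_u\to\z_u$ such that $\bar\n_\bc$ is isometrically isomorphic to $(\vg_u\oplus\z_u)_\bc$ with bracket $J_1+\sqrt{-1}\,J_2$, and every real linear combination of $J_1$ and $J_2$ is the bracket of a Riemannian $GO$ nilmanifold.
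\end{enumerate}
\end{theorem}

\begin{proof}
Let $\p$ be a minimal coisotropic subalgebra and $\q=\p^\perp$. Put $\n_1=\p\cap\n$ and $\n_0=\q\cap\n$, so that $\p=\h\oplus\n_1$ and $\q=\h\oplus\n_0$. Let $\jg$ be the largest ideal of $\p$ contained in $\q$. The image of $\n_1$ in $\p/\jg$ is a nilpotent ideal. By Theorem~\ref{th:twostep} it is at most $2$-step and meets $\q/\jg$ trivially. So $\n_0=\n_1\cap\jg$ is an ideal of $\p$, and $\bar\n$ is at most $2$-step. Dividing by $\n_0$, we see that the core is given by the anisotropic $GO$ pair $(\h\ltimes\bar\n,\h)$. In this pair $[\bar\n,\bar\n]+[\bar\n,\bar\n]^\perp$ is a coisotropic subalgebra, hence the whole algebra. So $[\bar\n,\bar\n]$ is nondegenerate.

For \eqref{it:pencil}, replace $\h$ by the algebra of all skew-symmetric derivations of $\bar\n$. It is algebraic, and it is completely reducible by Theorem~\ref{th:twostep}. Let $K$ be a maximal compact subgroup of the corresponding connected complex group. Choose $K$-invariant positive definite real forms $\z_u$ of $[\bar\n,\bar\n]_\bc$ and $\vg_u$ of its orthogonal complement in $\bar\n_\bc$. Let $J_1$ and $J_2$ be the real and imaginary parts of the bracket. The equations $\{Q,f\}=0$ are now linear and homogeneous in the bracket, with real coefficients. So \eqref{it:pencil} follows from Lemma~\ref{l:poisson}.
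\end{proof}

Suppose that the metric is Lorentz and $[\n,\n]$ is degenerate. Then $\n_0\ne0$, so $\n_0$ is a line and $\n_1$ is a hyperplane. By nilpotence $\n_0$ is central in $\n_1$ and $\n_1$ is an ideal of $\n$. Thus $\n$ is a double extension of the Riemannian $GO$ nilmanifold $\bar\n$, which is \cite[Theorem~3]{NW}. In higher index we do not assert that $\n_0$ is central in $\n_1$.

The examples of \cite{NW} show that the index does not bound the step of the nilradical. It does bound the derived length.

\begin{corollary}\label{c:length}
Let $(\g,\h)$ be an effective $GO$ pair of signature $(p,q)$ whose core has signature $(p-r,q-r)$. Then the nilradical $\n$ of $\g$ has derived length at most $2r+2\le2\min(p,q)+2$.
\end{corollary}

\begin{proof}
A subalgebra of codimension at most $r$ in a nilpotent Lie algebra contains the $r$-th derived algebra, because every proper subalgebra lies in an ideal of codimension one. Let $\p$ be minimal coisotropic and $\q=\p^\perp$. Then $\n^{(r)}\subset\n\cap\p$. This is a nilpotent ideal of $\p$, so Theorem~\ref{th:twostep}, applied to the effective quotient of $(\p,\q)$, gives $\n^{(r+2)}\subset\n\cap\q$. The subalgebra $\n\cap\h$ has codimension at most $r$ in $\n\cap\q$, so $\n^{(2r+2)}\subset\h$. Since $\n^{(2r+2)}$ is an ideal of $\g$, it is zero.
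\end{proof}

A pseudo-Riemannian manifold is \emph{weakly symmetric} if every tangent vector is sent to its negative by an isometry fixing its base point. Such a manifold is a $GO$ space of the identity component of its isometry group \cite{CW1}. We use the same term for germs, with local isometries. A pair is \emph{weakly commutative} if the Poisson bracket on $\cS(\g/\h)^\h$ is zero. The Riemannian spaces with this property are treated in \cite{Vin,W1}.

\begin{theorem}\label{th:ws}
Let $M=G/H$ be a connected weakly symmetric pseudo-Riemannian manifold, where $G$ is the identity component of the isometry group. Then the core of $M$ is weakly symmetric, and its Killing pair is an analytic continuation of a Riemannian family all of whose members are weakly commutative.
\end{theorem}

\begin{proof}
Let $\p$ be minimal coisotropic and let $X\in\p$. An isometry that reverses the tangent vector $X+\h$ induces an isometric automorphism $\sigma$ of $\g$ with $\sigma X\in-X+\h$. The subalgebra $\sigma\p$ is minimal coisotropic, and $\sigma X\in\p\cap\sigma\p$. Now $\sigma$ gives an isometry from the reduction by $\p$ to the reduction by $\sigma\p$. Theorem~\ref{th:core}\eqref{it:uniq} gives an isometry in the other direction, induced by the identity map of $\p\cap\sigma\p$. The composite sends $X+\p^\perp$ to $-X+\p^\perp$. So the core is weakly symmetric.

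Now let $(\g,\h)$ denote the Killing pair of the core, and $\Gamma$ its group of isometric automorphisms. Each $\xi\in\h^0$ is sent to $-\xi$ by some element of $\Gamma$. So all $\Gamma$-invariant polynomials on $\h^0$ are even. The Poisson bracket of two of them is $\Gamma$-invariant and odd, hence zero. The group $\Gamma$ has Lie algebra $\ad\h$ and finitely many components, so $\cS(\g/\h)^\h$ is algebraic over $\cS(\g/\h)^\Gamma$. In a domain of characteristic zero, a derivation that vanishes on a subring vanishes on the elements algebraic over it. Applying this to each argument of the bracket, we find that $(\g,\h)$ is weakly commutative.

Thus \eqref{eq:bracket} vanishes identically for $J'=J$. Taking real and imaginary parts, we see that it vanishes for every $J(t)$ in \eqref{eq:family}.
\end{proof}

\section{Examples Related to Sharpness}\label{s:ex}

The null part of a $GO$ space can involve any Lie algebra $\ag$. The semidirect product $\ag\ltimes\ag^*$ carries the bi-invariant metric given by the natural pairing, so $(\ag\ltimes\ag^*,0)$ is a $GO$ pair. The ideal $\ag^*$ is its own orthogonal space, and the core is a point. Taking a product with an anisotropic $GO$ space, we can prescribe both $\ag$ and the core. So a classification of null extensions, even of a point, would have to include the cotangent algebras of all Lie algebras.

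The known nilmanifolds of high step have simple cores. For the naturally reductive Lorentz examples of \cite[Section~5]{NW} the core is a Euclidean space. Consider also the $4$-step example of signature $(5,3)$ in \cite{CZZ}, whose derived algebra is nondegenerate. In the notation used there, $\ell_1,\ell_2,b,s_0,u$ span an abelian $\h$-invariant subalgebra $\n_1$, and $\n_0$ is spanned by $\ell_1,\ell_2,b$. The core is the Euclidean plane. So nondegeneracy of $[\n,\n]$ does not exclude null reductions, and in higher index anisotropy replaces it as the hypothesis for the two-step theorem.

Finally, the family in Theorem~\ref{th:cont} cannot always be taken constant. Let $n\ge3$ and let $b$ be the holomorphic metric of curvature $1$ on the complex sphere $SO(n+1,\bc)/SO(n,\bc)$. View this sphere as a real manifold with the metric $\operatorname{Re}(\lambda b)$, where $\lambda\in\bc\setminus\br$. It is a symmetric space whose isotropy representation is irreducible over $\br$, so it is an anisotropic $GO$ space. Its Ricci tensor is $2(n-1)\operatorname{Re}b$. Hence its Ricci operator is multiplication by $2(n-1)/\lambda$, and has non-real eigenvalues. So no Riemannian manifold has the same complexification. Here the Riemannian family consists of products of two round $n$-spheres of varying radii.

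\section{Remarks}\label{s:rem}

The core depends on the group. Minkowski space of dimension $n\geq3$ is anisotropic as a space of the Poincar\'e group, while as a space of the translation group its core is the Euclidean space $\br^{n-2}$. Using the Killing pair, one obtains an invariant of the metric alone. The core and the members of a Riemannian family are defined as germs; we have not shown that the subgroups involved are closed.

Two problems remain. The converse in Theorem~\ref{th:cont} says nothing about a nowhere dense set of directions, and these have to be examined separately in each real form. Also, we have not determined which null extensions of a given core are $GO$. The first example of Section~\ref{s:ex} shows that no list can be expected in unrestricted signature. For fixed $r$, however, Corollary~\ref{c:length} suggests that the problem may be tractable. The case $r=1$ contains the question on double extensions at the end of \cite{NW}.

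\end{document}
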